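\documentclass[letterpaper, 12 pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\wt}{wt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Counting the Faces of Constructible Tropical Linear Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Speyer proved that a tropical linear space built from hyperplanes by duality
and transverse intersection is series-parallel, and that its $f$-vector depends
only on its dimension and that of the ambient space. We give a short elementary
proof. The face numbers come from a double count inside a single subdivision of
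the hypersimplex, which shows that they obey Pascal's rule for trinomial
coefficients. The count applies to every series-parallel subdivision, regular
or not, and uses neither deformations nor $K$-theory.
\end{abstract}

\section{Introduction and Summary}

A tropical linear space is a polyhedral complex, dual to part of a subdivision
of a hypersimplex into matroid polytopes. Two such spaces of the same dimension
in $\RR^n$ can have different numbers of faces. The $f$-vector conjecture of
Speyer \cite{TLS} says that a $d$-dimensional one has at most
\[
f_{i,d,n}=\binom{n-2i}{d-i}\binom{n-i-1}{i-1}
=\frac{(n-i-1)!}{(i-1)!\,(d-i)!\,(n-d-i)!}
\]
faces of dimension $i$ that are bounded modulo $(1,\ldots,1)$. We read
$f_{i,d,n}$ as $0$ if any of $i-1$, $d-i$ and $n-d-i$ is negative. The main
theorem of \cite{TLS} is that the bound is attained by all \emph{constructible}
spaces, meaning those obtained from tropical hyperplanes by taking duals and
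transverse intersections.

\begin{theorem}[Speyer]\label{main}
A constructible tropical linear space of dimension $d$ in $\RR^n$ is
series-parallel and has exactly $f_{i,d,n}$ bounded faces of dimension $i$, for
every $i$.
\end{theorem}

Our aim is to prove this as directly as possible. We will obtain the face
numbers from the following stronger statement.

\begin{theorem}\label{count}
Every series-parallel subdivision of the hypersimplex $\Delta(d,n)$, regular or
not, has exactly $f_{i,d,n}$ interior cells of dimension $n-i$.
\end{theorem}

We know of two earlier approaches. In \cite{TLS}, one of two intersecting
spaces is translated to infinity. The $f$-vector of the intersection is shown
to survive every wall crossing on the way, and the limit is evaluated by an
induction over minors and a multiple binomial sum. The second approach, which
also yields theorem \ref{count}, goes through the $g$-polynomial of a matroid.
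One has to construct an invariant that adds over the interior cells of a
subdivision and equals $t^c$ on a direct sum of $c$ series-parallel matroids,
and then evaluate it on uniform matroids. This was done using the $K$-theory of
the Grassmannian in \cite{KTheory} and equivariant localization in \cite{FS};
see also \cite{BEST}. The combinatorial treatments of $g$ in
\cite{Ferroni, Panzer} take its existence as their starting point.

Our argument is to declare the direction $e_1-e_2$ vertical and count the floors
and ceilings of cells. Give a cell $P$ the weight $t^{n-\dim P}$, and let $F$ be
the total weight of the interior cells. Each interior cell that is not vertical
is a floor once and a ceiling once. The remaining floors lie on the boundary of
the hypersimplex; let $B$ be their total weight. In a single series-parallel
cell, floors and ceilings correspond to sets of valleys and sets of peaks of a
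sequence of numbers, and a sequence has one more valley than it has inner peaks.
Summing over the cells gives $F+B=(1+t)F$. Since $B$ is known by induction, this
determines $F$.

Several ingredients come from \cite{TLS}, and we reprove them in the form we
need. These are the encoding of series-parallel matroids by two-colored trees
(section 5 there) and the description of a transverse intersection by parallel
connections along a forest (section 3). Our lemma \ref{local} is a version of
the count of alternating colors along a path that Speyer uses at a wall crossing
(section 7). What we add is the observation that this local count, summed over
one fixed subdivision, already gives a recurrence for the $f$-vector. The
recurrence itself is familiar as an identity for the $g$-polynomials of uniform
matroids \cite{Panzer, Wang, GX}, and particular subdivisions are built by a
similar recursion in \cite{LPW}. We prove nothing about the upper bound for
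general tropical linear spaces. For that problem see \cite{KTheory, BF, EFL} and
the introduction of \cite{GX}.

Section \ref{basic} fixes definitions, and section \ref{trees} describes the
polytopes of series-parallel matroids by flows on trees. In section
\ref{intersect} we show that constructible spaces are series-parallel. The
double count is in section \ref{faces}, which does not depend on section
\ref{intersect}. Beyond the definitions, we use only elementary facts about
convex polytopes.

\section{Basic Definitions}\label{basic}

Write $[n]=\{1,\ldots,n\}$, $e_I=\sum_{k\in I}e_k$ and $\one=e_{[n]}$. The
relative interior of a polytope $P$ is denoted $P^\circ$. The polytope of a
matroid is the convex hull of the $e_I$, where $I$ runs over the bases. It is
\emph{loop-free} if it has a point with all coordinates positive. The
hypersimplex is
\[
\Delta(d,n)=\{x\in[0,1]^n : x_1+\cdots+x_n=d\},
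\]
and we take $0<d<n$ unless we say otherwise. A \emph{subdivision} of
$\Delta(d,n)$ is a polyhedral complex with union $\Delta(d,n)$. A polytope
$P\subseteq[0,1]^n$ is \emph{interior} if $P^\circ\subseteq(0,1)^n$.

Given $p:\binom{[n]}{d}\to\RR$, let $\hat p$ be the largest convex function on
$\Delta(d,n)$ with $\hat p(e_I)=p_I$. For $w\in\RR^n$, let $P_w$ be the set on
which $\hat p(x)-w\cdot x$ is smallest. The polytopes $P_w$ form the regular
subdivision $\DD_p$. If they are all matroid polytopes, then $p$ is a
\emph{tropical Pl\"ucker vector}, and its \emph{tropical linear space} is
\[
L(p)=\{w\in\RR^n : P_w \text{ is loop-free}\}.
\]
These are the standard polyhedral forms of the definitions (\cite{TLS}, section
2; \cite{MS}, section 4.4). The set $L(p)$ determines $p$ up to an additive
constant. Indeed, if $|S|=d-1$ and the coordinates of $w$ in $S$ far exceed the
others, then $w\in L(p)$ exactly when $p_{S\cup\{k\}}-w_k$ is the same for all
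$k\notin S$.

The faces of $L(p)$ are the sets $P^\vee=\{w:P_w\supseteq P\}$, for the loop-free
cells $P$ of $\DD_p$. As for any regular subdivision, the directions parallel to
$P^\vee$ are the orthogonal complement of those parallel to $P$, and $P^\vee$ is
bounded modulo $\one$ if and only if $P$ is interior. So \emph{the bounded faces
of dimension $i$ correspond to the interior cells of dimension $n-i$.}

A \emph{hyperplane} is a tropical linear space with $d=n-1$. The \emph{dual} of
$L(p)$ is $L(p^\perp)$, where $p^\perp_I=p_{[n]\setminus I}$; its subdivision is
the image of $\DD_p$ under $x\mapsto\one-x$. Two spaces $L=L(p)$ and $L'=L(p')$
of dimensions $d$ and $d'$ are \emph{transverse} if, for every $w\in L\cap L'$,
the faces $P_w^\vee$ and $(P'_w)^\vee$ together span $\RR^n$. Equivalently, no
nonzero vector is parallel to both $P_w$ and $P'_w$. We only intersect when
$d+d'>n$, as otherwise a transverse intersection is empty. That $L\cap L'$ is
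again a tropical linear space will come out of proposition \ref{meet} in the
cases we need.

The \emph{parallel extension} of a matroid at an element $k$ replaces $k$ by two
elements $a$ and $b$. Each basis containing $k$ gives two bases, with $a$ or $b$
in place of $k$, and the other bases are kept. \emph{Series extension} is the
dual operation. A matroid is \emph{series-parallel} if it can be obtained by
these operations from the uniform matroid $U_{1,2}$. A subdivision is
series-parallel if its maximal cells are polytopes of series-parallel matroids,
and $L(p)$ is series-parallel if $\DD_p$ is.

\section{Series-Parallel Matroids and Flows on Trees}\label{trees}

A \emph{colored forest} $T$ is a finite forest with labelled leaves, whose other
vertices, called \emph{nodes}, have degree $3$ and are colored white or black. A
\emph{flow} on $T$ assigns a real value to each oriented edge, in such a way that
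\begin{itemize}
\item the two orientations of an edge have values adding to $1$, and
\item the three values entering a node add to $1$ if the node is white, and to
$2$ if it is black.
\end{itemize}
Let $x_k$ be the value leaving the leaf $k$. Working inward from the leaves, we
see that the value on an oriented edge is the sum of the $x_k$ behind it, minus
the number of black nodes behind it. We may therefore identify a flow with the
point $x$. Let $\Pi(T)$ be the polytope of flows with all values in $[0,1]$.

We will use two simple observations.

\emph{Extending flows.} Given one value entering a node, we can choose the other
two so that the equation at the node holds. If the given value is in $(0,1)$, we
can choose the others in $(0,1)$. Repeating this, we can extend a flow outward
from any edge. In particular, there is a flow with all values in $(0,1)$. It
follows that such flows make up $\Pi(T)^\circ$, and that the affine hull of
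$\Pi(T)$ is the space of all flows.

\emph{Pushing along a path.} If $k$ and $l$ are leaves of the same tree, then
adding $\epsilon$ to the values along the path from $k$ to $l$ gives another
flow, and changes $x$ by $\epsilon(e_k-e_l)$. On the other hand, the sum of the
leaf values of each tree is fixed. So $e_k-e_l$ is parallel to $\Pi(T)$ if and
only if $k$ and $l$ are in the same tree.

\begin{lemma}\label{sp}
The polytopes $\Pi(T)$, for $T$ a colored tree, are exactly the polytopes of
series-parallel matroids.
\end{lemma}

\begin{proof}
A single edge gives the polytope of $U_{1,2}$. Every colored tree is built from a
single edge by repeatedly turning a leaf $k$ into a node with two new leaves $a$
and $b$. The effect on $\Pi(T)$ is to replace $x_k$ by two coordinates
$x_a,x_b\in[0,1]$, where $x_a+x_b=x_k$ if the node is white and $x_a+x_b=1+x_k$
if it is black.

Applied to a matroid polytope, the first operation gives the polytope of the
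parallel extension at $k$. Indeed, the result is convex and contains the bases of
the extension. Conversely, given a point of the result, write the corresponding
old point as a convex combination of bases. Then divide the weight of each basis
containing $k$ between its two replacements in the ratio $x_a:x_b$. The second
operation is conjugate to the first under $x\mapsto\one-x$, so it gives the
series extension.
\end{proof}

A \emph{forest polytope} is the product of some $\Pi(T)$, where $T$ is a possibly
empty colored forest, with a point whose coordinates are $0$ or $1$. By lemma
\ref{sp}, these are the polytopes of direct sums of series-parallel matroids,
loops and coloops. Replacing each value $y$ by $1-y$ and exchanging the colors
shows that they are preserved by $x\mapsto\one-x$.

\begin{lemma}\label{closed}
Every face of a forest polytope is a forest polytope.
\end{lemma}

\begin{proof}
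By induction on dimension, it is enough to treat the face of $\Pi(T)$ on which
one value is $0$, for $T$ a tree. Cutting that edge gives two trees, each with a
new leaf whose value is fixed at $0$ or $1$. So it is enough to show that fixing
a leaf value at $0$ or $1$ gives a forest polytope, and we do this by induction
on the number of nodes.

With no nodes we get a point with coordinates in $\{0,1\}$. Otherwise the leaf is
adjacent to a node, which by symmetry we may take to be white. If the leaf has
value $0$, the other two values entering the node add to $1$, so we may erase the
leaf and the node and fuse the two remaining edges. If it has value $1$, the
other two entering values vanish, and we are left with two smaller trees, each
with a leaf of fixed value.
\end{proof}

For $n\geq 2$, a forest polytope of dimension $n-1$ in $\RR^n$ must come from a
single tree with leaves $[n]$. Thus \emph{a subdivision is series-parallel if and
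only if all of its cells are forest polytopes.}

\section{Transverse Intersections}\label{intersect}

The simplex $\Delta(n-1,n)$ is $\Pi(T)$ for a tree with all nodes black, and it
has no proper subdivision without new vertices. So hyperplanes are
series-parallel. We have just seen that duality preserves this property. The
first assertion of theorem \ref{main} therefore follows from the next
proposition.

\begin{prop}\label{meet}
Let $L=L(p)$ and $L'=L(p')$ be transverse series-parallel spaces of dimensions
$d$ and $d'$, with $d+d'>n$. For $|J|=d+d'-n$, set
$q_J=\min_{I\cap I'=J}(p_I+p'_{I'})$. Then $q$ is a tropical Pl\"ucker vector,
$L(q)=L\cap L'$, and $L(q)$ is series-parallel.
\end{prop}

\begin{proof}
Fix $w\in L\cap L'$. We first claim that
\[
R_w=(P_w+P'_w-\one)\cap[0,1]^n
\]
is a loop-free forest polytope, and that each of its vertices is
$e_I+e_{I'}-\one$ for some $e_I\in P_w$ and $e_{I'}\in P'_w$.

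Let $T$ and $T'$ be forests for $P_w$ and $P'_w$, with leaf values $x_k$ and
$x'_k$. Since both polytopes are loop-free, a coordinate that is not a leaf is
fixed at $1$. Whenever $k$ is a leaf of both forests, merge these two leaves into
a white node and attach to it a new leaf $k$, with value $z_k$. The equation at
this node is $(1-x_k)+(1-x'_k)+z_k=1$, that is,
\[
z_k=x_k+x'_k-1.
\]
The same equation holds for the other $k$, if $z_k$ denotes the value at the only
leaf labelled $k$, or $1$ when there is none.

A cycle in the resulting graph would pass through distinct new nodes
$k_1,\ldots,k_{2r}$, travelling alternately in $T$ and in $T'$. Then
$e_{k_1}-e_{k_2}+\cdots-e_{k_{2r}}$ would be parallel to both $P_w$ and $P'_w$,
contrary to transversality. So the graph is a colored forest, and $R_w$ is its
polytope, with the remaining coordinates fixed at $1$. A vertex of $R_w$ has
integer coordinates, so its flow is integral and restricts to the required points
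$e_I$ and $e_{I'}$. This proves the claim.

It remains to identify the $R_w$ with cells of $\DD_q$. On the polytope
$\Gamma=\Delta(d,n)+\Delta(d',n)-\one$, consider the convex piecewise linear
function
\[
\phi(z)=\min\{\hat p(x)+\hat p'(x') : x+x'-\one=z\}.
\]
For any $w$, the minimum of $\phi(z)-w\cdot z$ over $\Gamma$ is attained exactly
on $P_w+P'_w-\one$. The hypersimplex $\Delta=\Delta(d+d'-n,n)$ is the part of
$\Gamma$ where all $z_k\geq0$. Let $Q_w$ be the set on which $\phi(z)-w\cdot z$
attains its minimum over $\Delta$. The $Q_w$ subdivide $\Delta$.

If $w\in L\cap L'$, then $R_w$ is nonempty, so $Q_w=R_w$. Conversely, suppose
that $Q_w$ has a point $z$ with positive coordinates. Then $\Delta$ and $\Gamma$
agree near $z$, so by convexity $z$ is also a minimum over $\Gamma$. Hence
$z=x+x'-\one$ with $x\in P_w$ and $x'\in P'_w$. Every coordinate of $x$ and $x'$
is at least the corresponding coordinate of $z$, so $w\in L\cap L'$. Thus $Q_w$
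has a positive point if and only if $w\in L\cap L'$. In particular, every maximal
cell $Q_w$ is one of the forest polytopes $R_w$.

Finally, $\phi(e_J)\leq q_J$ for all $J$, so $\phi\leq\hat q$ on $\Delta$. At a
vertex $e_J=e_I+e_{I'}-\one$ of a maximal cell, written as in the claim, we have
$\phi(e_J)=p_I+p'_{I'}\geq q_J$. As $\phi$ is affine on that cell and $\hat q$ is
convex, $\phi\geq\hat q$ on the whole cell. So $\phi=\hat q$ on $\Delta$, and the
$Q_w$ are the cells of $\DD_q$. By lemma \ref{closed} they are all forest
polytopes, and the previous paragraph says that $L(q)=L\cap L'$.
\end{proof}

\section{The $f$-Vector of a Series-Parallel Subdivision}\label{faces}

Let $v=e_1-e_2$, and call a polytope $P\subset\RR^n$ \emph{vertical} if $v$ is
parallel to it. Let $Q$ be a proper face of a vertical polytope $P$, and let
$x\in Q^\circ$. We call $Q$ a \emph{floor} of $P$ if $x+\epsilon v\in P^\circ$
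for all small $\epsilon>0$, and a \emph{ceiling} if $x-\epsilon v\in P^\circ$ for
all small $\epsilon>0$. The choice of $x$ does not matter, because the same
inequalities of $P$ are tight throughout $Q^\circ$. Floors and ceilings can have
any positive codimension, and they are never vertical. Set
$\wt(P)=t^{n-\dim P}$.

\begin{lemma}\label{local}
If $P$ is a vertical interior forest polytope, then
\[
\wt(P)+\sum_{Q\text{ a floor}}\wt(Q)
=(1+t)\Biggl(\wt(P)+\sum_{Q\text{ an interior ceiling}}\wt(Q)\Biggr).
\]
\end{lemma}

We deduce the theorems first and prove the lemma afterwards.

\begin{proof}[Proof of theorems \ref{count} and \ref{main}]
Let $\DD$ be a subdivision of $\Delta(d,n)$ into forest polytopes, and let $F$ be
the total weight of its interior cells. We show by induction on $n\geq1$,
allowing $d=0$ and $d=n$, that $F$ equals $F_{d,n}:=\sum_i f_{i,d,n}t^i$. If $d$
is $0$ or $n$, both are zero. If $(d,n)=(1,2)$, both are $t$. So let $n\geq3$ and
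$0<d<n$.

Take a cell $Q$ that is not vertical, and a point $x\in Q^\circ$. Suppose that
$x+\epsilon v\in(0,1)^n$ for small $\epsilon>0$. For $\epsilon$ small enough,
these points lie in the relative interior of a single cell, which is vertical and
interior, and which is the only cell having $Q$ as a floor. If the supposition
fails, $Q$ is not a floor of any interior cell. Now the supposition says exactly
that
\[
x_1<1,\qquad x_2>0,\qquad x_3,\ldots,x_n\in(0,1).
\]
So the floors of the vertical interior cells are the following, each occurring
once:
\begin{enumerate}
\item the interior cells of $\DD$ that are not vertical;
\item the interior cells of the subdivisions that $\DD$ induces on the three
faces
\begin{gather*}
\{x_1=0\}\cong\Delta(d,n-1),\qquad \{x_2=1\}\cong\Delta(d-1,n-1),\\
\{x_1=0,\ x_2=1\}\cong\Delta(d-1,n-2).
\end{gather*}
\end{enumerate}
(No cell of the second kind is vertical, since $x_1$ or $x_2$ is constant on it.)
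The same argument with $-v$ shows that the interior ceilings of the vertical
interior cells are the cells of the first kind, again each occurring once.

Let $B$ be the total weight of the cells of the second kind. Summing lemma
\ref{local} over the vertical interior cells gives
\[
F+B=(1+t)F,
\]
so $F=B/t$. Each coordinate that we forget in passing to a smaller hypersimplex
divides the weights by $t$. By induction, then,
$B=tF_{d,n-1}+tF_{d-1,n-1}+t^2F_{d-1,n-2}$, and
\[
F=F_{d,n-1}+F_{d-1,n-1}+tF_{d-1,n-2}.
\]
The number $f_{i,d,n}$ is the trinomial coefficient with entries $n-d-i$, $d-i$
and $i-1$. The coefficients of $t^i$ in the three terms on the right are obtained
by lowering these entries by one, each in turn. The entries are not all zero,
since $n\geq3$, so Pascal's rule gives $F=F_{d,n}$.

This proves theorem \ref{count}. Constructible spaces are series-parallel by
section \ref{intersect}, so theorem \ref{main} follows.
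\end{proof}

\begin{proof}[Proof of lemma \ref{local}]
Since $P$ is interior, $P=\Pi(T)$ for a colored forest with leaves $[n]$. Since
$P$ is vertical, there is a path in $T$ from leaf $1$ to leaf $2$. Let
$y_0,\ldots,y_m$ be the values along it, so that $y_0=x_1$ and $y_m=1-x_2$.
Moving in the direction $v$ raises all the $y_j$ equally and fixes the values off
the path.

If $s_j$ is the value entering the $j$th node of the path from the side, then
\[
y_j-y_{j-1}=\begin{cases} s_j & \text{if the node is white,}\\
s_j-1 & \text{if the node is black.}\end{cases}
\]
Extending outward from the side edges, we see that every real sequence
$y_0,\ldots,y_m$ comes from a flow. In other words, the $y_j$ are independent
coordinates on the affine hull of $P$. Moreover, a sequence comes from a flow
with all values off the path in $(0,1)$ if and only if it rises at each white
node and falls at each black node, by an amount in $(0,1)$. Call an index $j$ a
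\emph{valley} or a \emph{peak} if such sequences have a local minimum or a local
maximum at $j$. This depends only on the colors. The ends $0$ and $m$ are
allowed, and if $m=0$ the only index is both a valley and a peak.

A point of $P$ lies in the relative interior of a floor if and only if all values
off the path are in $(0,1)$, all $y_j$ are less than $1$, and the set
$K=\{j:y_j=0\}$ is nonempty. The set $K$ records the tight inequalities, so it
determines the floor, and the floor has codimension $|K|$ because the $y_j$ are
independent. Clearly $K$ consists of valleys. Conversely, every nonempty set $K$
of valleys occurs. To see this, take the sequence of a point of $P^\circ$ and
lower $y_j$ to $0$ for $j\in K$. The steps keep their signs and still have size
less than $1$, so the new sequence extends to a flow as required.

In the same way, ceilings correspond to nonempty sets $K$ of peaks, with $y_j=1$
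for $j\in K$, and have codimension $|K|$. A ceiling is interior if and only if
$K$ contains neither $0$ nor $m$, because $y_0$ and $y_m$ are the only values on
the path that belong to leaves.

Suppose there are $r$ peaks other than $0$ and $m$. They divide the sequence into
$r+1$ stretches, each containing exactly one valley. So the left side of the
lemma is $\wt(P)(1+t)^{r+1}$, and the sum in parentheses on the right is
$\wt(P)(1+t)^r$.
\end{proof}

\begin{remark}
Cut the octahedron $\Delta(2,4)$ into two pyramids along the square $x_1+x_3=1$.
In the pyramid $x_1+x_3\leq1$ we have $y_0<y_1>y_2$ at interior points. Its
floors are the triangles $x_1=0$ and $x_2=1$ and their common edge, its ceiling
is the square, and the lemma reads $t+2t^2+t^3=(1+t)(t+t^2)$. In the other
pyramid $y_0>y_1<y_2$. Its only floor is the square, none of its ceilings is
interior, and the lemma reads $t+t^2=(1+t)t$. Adding the two gives
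$B=2t^2+t^3=tF$.
\end{remark}

As in \cite{TLS}, the unbounded faces can now be counted as well.

\begin{cor}
A series-parallel tropical linear space of dimension $d$ in $\RR^n$, and in
particular a constructible one, has $\binom{n-i-1}{d-i}\binom{2n-d-1}{i-1}$ faces
of dimension $i$ in all, for $1\leq i\leq d$.
\end{cor}

\begin{proof}
The loop-free cells with a given set of $j$ coloops are the interior cells of the
subdivision induced on a face $\Delta(d-j,n-j)$. By theorem \ref{count} and
Vandermonde's identity, the number of loop-free cells of dimension $n-i$ is
\[
\sum_j\binom{n}{j}f_{i-j,d-j,n-j}
=\binom{n-i-1}{d-i}\sum_j\binom{n}{j}\binom{n-d-1}{i-j-1}
=\binom{n-i-1}{d-i}\binom{2n-d-1}{i-1}.\qedhere
\]
\end{proof}

\end{document}
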